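\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathit{data}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher integrability for parabolic double-phase systems]{Gradient higher integrability for parabolic double-phase systems without boundedness or time regularity}
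\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finite energy solutions to systems modelled on
\[
u_t-\dv(|\na u|^{p-2}\na u+a(x,t)|\na u|^{q-2}\na u)=-\dv(|F|^{p-2}F+a(x,t)|F|^{q-2}F),
\]
where $1<p<q$ and the weight $a\ge0$ is $\alpha$-H\"older continuous in space and merely measurable in time. For $q<p+\alpha$ we prove local higher integrability of the gradient, with boundedness of $u$ replaced by $u\in L^s$ for some $s>\max\{2,q\}$. For bounded solutions the endpoint $q=p+\alpha$ is included. The forcing term needs only an arbitrarily small gain over the natural integrability. For $p<n$ we show that the endpoint fails for unbounded solutions, even if they belong to every $L^s$ with $s<\infty$.
\end{abstract}

\keywords{Parabolic double-phase systems, gradient estimates, measurable coefficients, Lipschitz truncation}
\maketitle

\section{Introduction}

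A double-phase operator has $p$-growth where a weight $a$ vanishes and $q$-growth where it is positive. The smoothness of $a$ limits how far $q$ may exceed $p$. In the elliptic theory an $\alpha$-H\"older weight allows $q\le p+\alpha$ for bounded solutions \cite{CM}, and no more when $p\le n$ \cite{BDS2}. In the parabolic theory the first question is whether the energy density is integrable to a power larger than one, as it is for $p$-Laplace systems \cite{KL1}.

For $p\ge2$ and $a\in C^{\alpha,\alpha/2}$, Kim, Kinnunen and Moring \cite{KKM} proved this when $q\le p+\frac{2\alpha}{n+2}$. See \cite{KKS} for the natural energy space, \cite{KS} for $\frac{2n}{n+2}<p<2$ with a smaller gap, and \cite{HO,KOS} for more general growth. Wider ranges have been reached under a priori assumptions on $u$. Kim and Oh \cite{KO1} treated homogeneous equations with $u\in L^\infty$ and $q\le p+\alpha$, or with $u\in C(0,T;L^s)$ and $q\le p+\frac{s\alpha}{n+s}$. The closest work to ours is that of Chlebicka, Garain and Kim \cite{CGK}. It covers bounded solutions to systems for $2\le p<q\le p+\alpha$, if $\na u\in L^q$ and the energy density of $F$ lies in $L^{(n+p)/p}$. For bounded solutions with $p<2$ the range $q\le p+\frac\alpha4(p(n+2)-2n)$ is obtained in \cite{KO2}. H\"older continuous solutions are studied in \cite{SS,Oh1}, and \cite{Oh1} reaches $q\le p+\frac{\alpha}{1-\gamma}$ provided $2\le p<q<p+1$. All these results ask for regularity of the weight in time. Weights that depend on time only are treated in \cite{Oh2}, and $p$-Laplace systems with $p\le\frac{2n}{n+2}$ in \cite{BDGL}.

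We show that time regularity of $a$ is not needed, that every $p>1$ is allowed, and that boundedness matters only at the endpoint $q=p+\alpha$.

We now describe the setting. Let $\Om\subset\RR^n$, $n\ge2$, be a bounded domain, let $N\ge1$ and $1<p<q<\infty$, and consider
\begin{equation}\label{eq}
u_t-\dv\mA(z,\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F)\quad\text{in }\Om_T=\Om\times(0,T).
\end{equation}
We put $H(z,s)=s^p+a(z)s^q$. The Carath\'eodory field $\mA:\Om_T\times\RR^{Nn}\to\RR^{Nn}$ satisfies, with $0<\nu\le L$,
\begin{equation}\label{str}
\mA(z,\xi)\cdot\xi\ge\nu H(z,|\xi|),\qquad|\mA(z,\xi)|\le L(|\xi|^{p-1}+a(z)|\xi|^{q-1}).
\end{equation}
The weight $a:\Om_T\to[0,\infty)$ is bounded and measurable, and for some $\alpha>0$ and $c_a\ge1$
\begin{equation}\label{space}
a(x,t)\le c_a\big(a(y,t)+|x-y|^\alpha\big)\quad\text{for all }x,y\in\Om,\ t\in(0,T).
\end{equation}
This is the class $\mathcal Z^\alpha$ of \cite{BCDM}, imposed on each time slice. For $\alpha\le1$ it contains all weights that are $\alpha$-H\"older continuous in $x$ uniformly in $t$. Weak solutions are taken in the natural energy space, see Definition~\ref{def:sol}. Conditions \eqref{str} and \eqref{space} are assumed throughout, and
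\[
\data=(n,N,p,q,\alpha,\nu,L,c_a).
\]
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $1<p<q<p+\alpha$ and let $u$ be a weak solution to \eqref{eq}. There exist $\kappa=\kappa(p,q,\alpha)\ge1$, $\ep_0=\ep_0(\data)>0$ and $c=c(\data,\|a\|_\infty)$ such that
\begin{multline*}
\fint_{Q_r(z_0)}H(z,|\na u|)^{1+\ep}\,dz\\
\le\frac{c}{r^{\kappa\ep}}\fint_{Q_{4r}(z_0)}\Big(1+\frac{|u|^2}{r^2}+H\Big(z,\frac{|u|}{r}\Big)+H(z,|F|)\Big)^{1+\kappa\ep}dz
\end{multline*}
whenever $Q_{4r}(z_0)\subset\Om_T$, $r\in(0,1)$ and $\ep\in(0,\ep_0)$.
\end{theorem}

The terms involving $u$ are finite for small $\ep$ if $u\in L^s_\loc$ for some $s>\max\{2,q\}$. This is often automatic.

\begin{corollary}\label{cor}
Let $\frac{2n}{n+2}<p<q<p+\alpha$, let $H(z,|F|)\in L^s_\loc(\Om_T)$ for some $s>1$, and let $u$ be a weak solution to \eqref{eq}. If either $q<p+\frac{2p}{n}$ or $\na u\in L^q(\Om_T)$, then $H(z,|\na u|)\in L^{1+\ep}_\loc(\Om_T)$ for some $\ep>0$.
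\end{corollary}

Thus for $q<p+\alpha$ the boundedness assumption of \cite{CGK} can simply be deleted. For general energy solutions the gap $\frac{2\alpha}{n+2}$ of \cite{KKM,KKS} is replaced by any gap below $\min\{\alpha,\frac{2p}n\}$.

For bounded solutions we reach the endpoint, with an estimate that is linear in the forcing term.

\begin{theorem}\label{thm:bdd}
Let $1<p<q\le p+\alpha$ and let $u$ be a bounded weak solution to \eqref{eq}. There exist $\ep_0>0$ and $c$, depending on $\data$ and $\|u\|_\infty$, with the following property. Let $Q_{4r}(z_0)\subset\Om_T$, $\ep\in(0,\ep_0)$, and put
\[
\la_*=\Big(1+\frac{\|u\|_\infty}{r}\Big)^{\max\{1,2/p\}},\qquad\La_*=\la_*^p+\|a\|_\infty\la_*^q.
\]
Then
\begin{equation}\label{bdd1}
\fint_{Q_r(z_0)}H(z,|\na u|)|\na u|^{p\ep}\,dz\le c\La_*\la_*^{p\ep}+c\fint_{Q_{4r}(z_0)}H(z,|F|)|F|^{p\ep}\,dz.
\end{equation}
If in addition, for some $\beta\ge(q-p)/p$,
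\begin{equation}\label{time}
a(x,t)\le c_a\big(a(x,s)+|t-s|^\beta\big)\quad\text{for all }x\in\Om,\ s,t\in(0,T),
\end{equation}
then, with $\ep_0$ and $c$ depending also on $\beta$,
\begin{equation}\label{bdd2}
\fint_{Q_r(z_0)}H(z,|\na u|)^{1+\ep}\,dz\le c\La_*^{1+\ep}+c\fint_{Q_{4r}(z_0)}H(z,|F|)^{1+\ep}\,dz.
\end{equation}
\end{theorem}

By \eqref{bdd1}, $H(z,|F|)\in L^{1+\ep}_\loc$ implies $H(z,|\na u|)\in L^{1+p\ep/q}_\loc$ with no time regularity of $a$. If $p\ge2$ and $a\in C^{\alpha,\alpha/2}$, then \eqref{time} holds with $\beta=\alpha/2$. So \eqref{bdd2} contains the main theorem of \cite{CGK}. It does not use the assumptions $\na u\in L^q$ and $H(z,|F|)\in L^{(n+p)/p}$, and it lowers the outer exponents $1+\frac{q\ep}{p}$ and $1+\frac q2$ in that theorem to $1+\ep$ and $1$.

The same proof applies to H\"older continuous solutions. It removes the restriction $q<p+1$, a question left open in \cite[Remark~1.4]{Oh1}.

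\begin{theorem}\label{thm:hol}
Let $\gamma\in(0,1)$ and $1<p<q\le p+\frac{\alpha}{1-\gamma}$. Let $u$ be a weak solution to \eqref{eq} such that, for some $M>0$,
\begin{equation}\label{hol}
|u(x,t)-u(y,t)|\le M|x-y|^\gamma\quad\text{for a.e. }t\in(0,T)\text{ and a.e. }x,y\in\Om.
\end{equation}
There exist $\ep_0>0$ and $c$, depending on $\data$, $\gamma$ and $M$, such that
\begin{multline*}
\iint_{Q_r(z_0)}H(z,|\na u|)|\na u|^{p\ep}\,dz\le\frac{c}{r^{\max\{p,2\}\ep}}\iint_{Q_{2r}(z_0)}\big(H(z,|\na u|)+H(z,|F|)\big)\,dz\\
+c\iint_{Q_{2r}(z_0)}H(z,|F|)|F|^{p\ep}\,dz
\end{multline*}
whenever $Q_{2r}(z_0)\subset\Om_T$, $r\in(0,1)$ and $\ep\in(0,\ep_0)$.
\end{theorem}

It is natural to ask whether Theorem~\ref{thm:main} extends to $q=p+\alpha$, and whether the integrability of $u$ can be dispensed with. In general both answers are negative.

\begin{theorem}\label{thm:sharp}
Let $N=1$, $\Om=B_1(0)$ and $\mA(z,\xi)=|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi$. In each of the cases below there are time-independent $a$, $F$ and a weak solution $u$ to \eqref{eq} such that $a^{1/\alpha}$ is Lipschitz continuous, $H(z,|F|)\in L^{s_0}(\Om_T)$ for some $s_0>1$, and $\na u\notin L^s_\loc(\Om_T)$ for every $s>p$.
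\begin{itemize}
\item[(i)] $1<p<n$ and $q=p+\alpha$. Here $u\in L^s(\Om_T)$ for every $s<\infty$.
\item[(ii)] $1<p<n$ and $q>p+\alpha$. Here $u$ is bounded.
\item[(iii)] $2\le p<q$ and $(n-1)(q-p)>p(q+\alpha)$.
\end{itemize}
\end{theorem}

\begin{remark}[Sharpness]
The weights in Theorem~\ref{thm:sharp} satisfy \eqref{space} and are $\alpha$-H\"older continuous if $\alpha\le1$. So for $p<n$ the ranges in Theorems~\ref{thm:main} and~\ref{thm:bdd} are both exact, even for time-independent weights. Case (ii) is not new: Balci, Diening and Surnachev \cite{BDS2} disprove higher integrability in this range even for $F=0$. We include it because it follows from the construction for (i). Case (iii) shows that for fixed $2\le p<q<p+\alpha$ some assumption on $u$ is necessary once $n$ is large.

We do not settle the optimality of the ranges for $p\ge n$, nor the exact threshold between Corollary~\ref{cor} and case (iii). Note also that Theorem~\ref{thm:main} uses the exponent $1+\kappa\ep$ on the right-hand side, whereas \cite{KKM} keeps $1+\ep$ in its smaller range.
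\end{remark}

{\bf Methods.} We do not separate the phases, and we do not run a stopping time argument on intrinsic cylinders. For a bounded solution the relevant spatial scale at the gradient level $\la$ is $1/\la$, as observed in \cite{KO1,CGK}. On a ball of this radius $H(x,t,\la)$ is comparable to a function of $t$ alone. We use this function to change the time variable, which turns the problem into one with the standard parabolic geometry, however rough $a$ is in time. We then apply an inequality that is valid for any bounded solution of $w_t=\dv\Gamma+g$ (Lemma~\ref{lem:level}). Its proof is a rearrangement of the estimate of the time derivative in the parabolic Lipschitz truncation \cite{KL2,DRW,DSSV}. It involves no Sobolev embedding, so every $p>1$ is allowed.

An unbounded solution is truncated at a height that is a small power of $\la$. The strict inequality $q<p+\alpha$ leaves room for this, and the error is controlled by a Caccioppoli inequality with a small power of $|u|$ as a weight. To work in the energy space we mollify in the space variable only, following Bul\'i\v cek, Gwiazda and Skrzeczkowski \cite{BGS}. The counterexample at the endpoint uses the fractal geometry of \cite{BDS1,BDS2}. The new point is that a polynomially large amplitude forces a jump to persist down to an exponentially small scale.

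{\bf Organization.} Section~\ref{sec:pre} collects notation and tools. Energy estimates are proved in Section~\ref{sec:energy}, and a reverse H\"older inequality on level sets in Section~\ref{sec:rev}. The positive results are derived in Section~\ref{sec:proof} and the counterexamples in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
For $z_0=(x_0,t_0)$ and $\rho,\la>0$ let
\[
Q^\la_\rho(z_0)=B_\rho(x_0)\times(t_0-\la^{2-p}\rho^2,t_0+\la^{2-p}\rho^2),\qquad Q_\rho(z_0)=Q^1_\rho(z_0),
\]
and $sQ^\la_\rho(z_0)=Q^\la_{s\rho}(z_0)$. For fixed $\la$ these cylinders are the balls of a metric. The mean of $f$ over $E$ is written $(f)_E$ or $\fint_Ef$. By $f_\delta$ we denote the mollification of $f$ \emph{in the $x$ variable only}, with a standard even kernel supported in $B_\delta(0)$. In approximation arguments $C$ stands for constants that do not depend on the approximation parameter. We set $h(z,s)=s^{p-1}+a(z)s^{q-1}$, so that $H(z,s)=s\,h(z,s)$ and
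\begin{equation}\label{young}
h(z,s)\,s'\le H(z,s)+H(z,s')\quad\text{for }s,s'\ge0.
\end{equation}

\subsection{Auxiliary results}
The iteration lemma below is \cite[Lemma~6.1]{Giusti}.

\begin{lemma}\label{lem:iter}
Let $I:[r,2r]\to[0,\infty)$ be bounded, $A,B\ge0$ and $m>0$. If $I(r_1)\le\frac12I(r_2)+A(r_2-r_1)^{-m}+B$ for $r\le r_1<r_2\le2r$, then $I(r)\le c(m)(Ar^{-m}+B)$.
\end{lemma}

We also need the Whitney decomposition for the parabolic metric, see \cite{DRW,DSSV}. One takes $r_i$ equal to one tenth of the parabolic distance from $z_i$ to the complement of $O$.

\begin{lemma}\label{lem:whitney}
Let $O\subset\RR^{n+1}$ be nonempty, open and bounded. There are countably many cylinders $Q_i=Q_{r_i}(z_i)$ and functions $0\le\psi_i\in C_0^\infty(Q_i)$ such that, with $c=c(n)$:
\begin{itemize}
\item[(a)] $O=\bigcup_iQ_i$ and $16Q_i\not\subset O$;
\item[(b)] each $Q_j$ meets at most $c$ cylinders $Q_i$, and for these $r_j/2\le r_i\le2r_j$, so that $Q_i\subset16Q_j$;
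\item[(c)] $\sum_i\psi_i=1$ in $O$ and $r_i|\na\psi_i|+r_i^2|\partial_t\psi_i|\le c$.
\end{itemize}
\end{lemma}

The next lemma is the usual substitute for Jensen's inequality in double-phase problems.

\begin{lemma}\label{lem:jensen}
Let $B\subset\Om$ be a ball of radius $\delta$, let $t\in(0,T)$ and $0\le f\in L^1(B)$. If $0\le s\le\fint_Bf\,dy$ and $\delta^\alpha s^{q-p}\le K$, then
\[
H(x,t,s)\le c(c_a,\alpha,K)\fint_BH(y,t,f(y))\,dy\quad\text{for all }x\in B.
\]
\end{lemma}
\begin{proof}
By \eqref{space}, $H(x,t,s)\le(1+2^\alpha c_aK)s^p+c_a\inf_Ba(\cdot,t)\,s^q$. Apply Jensen's inequality to both terms.
\end{proof}

\subsection{Solutions}
\begin{definition}\label{def:sol}
Let $H(z,|F|)\in L^1(\Om_T)$. A map
\[
u\in L^\infty(0,T;L^2(\Om,\RR^N))\cap L^1(0,T;W^{1,1}(\Om,\RR^N))\quad\text{with}\quad H(z,|\na u|)\in L^1(\Om_T)
\]
is a weak solution to \eqref{eq} if it satisfies \eqref{eq} in the sense of distributions.
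\end{definition}

For a weak solution $u$ we always write
\[
V=\max\{|\na u|,|F|\},\qquad G=\mA(z,\na u)-|F|^{p-2}F-a(z)|F|^{q-2}F.
\]
Then $u_t=\dv G$ and $H(z,V)\in L^1(\Om_T)$. From \eqref{str} and Young's inequality,
\begin{equation}\label{G}
|G|\le(L+1)h(z,V),\qquad G\cdot\na u\ge\frac\nu2H(z,V)-cH(z,|F|),
\end{equation}
where $c=c(p,q,\nu)$. Nothing else about the system is used in the proofs of the positive results.

\section{Energy estimates}\label{sec:energy}

We start with a chain rule. Fix $\chi\in C_0^\infty(\RR^N)$ with $0\le\chi\le1$, $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$.

\begin{lemma}\label{lem:chain}
Let $q\le p+\alpha$ and let $u$ be a weak solution to \eqref{eq}. Let $\varphi\in C_0^1(\Om_T)$ and let $\Phi\in C^2(\RR^N)$ have bounded second derivatives. If $D\Phi$ is bounded, or if $H(z,|u|)$ is integrable on the support of $\varphi$, then
\begin{equation}\label{chain}
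\iint_{\Om_T}\Phi(u)\varphi_t\,dz=\iint_{\Om_T}G\cdot\na\big(\varphi D\Phi(u)\big)\,dz.
\end{equation}
\end{lemma}
\begin{proof}
Let first $D\Phi$ be bounded. For small $\delta$ we have $\partial_tu_\delta=\dv G_\delta\in L^1$ near the support of $\varphi$. With $v^\delta=\varphi D\Phi(u_\delta)$, the chain rule for Sobolev functions gives
\[
\iint\Phi(u_\delta)\varphi_t\,dz=\iint G_\delta\cdot\na v^\delta\,dz=\iint G\cdot\na(v^\delta)_\delta\,dz.
\]
As $\delta\to0$, the left-hand side tends to that of \eqref{chain}, and $\na(v^\delta)_\delta\to\na(\varphi D\Phi(u))$ in $L^1$. Since $|v^\delta|\le C$ and $|\na v^\delta|\le C(1+|\na u|_\delta)$, we have
\[
|\na(v^\delta)_\delta(x,t)|\le C\min\Big\{\frac1\delta,\ \fint_{B_{2\delta}(x)}(1+|\na u(y,t)|)\,dy\Big\}.
\]
Because $q-p\le\alpha$, Lemma~\ref{lem:jensen} applies. Together with \eqref{young} and \eqref{G} it yields
\[
|G||\na(v^\delta)_\delta|\le CH(z,V)+C\fint_{B_{2\delta}(x)}H(y,t,1+|\na u(y,t)|)\,dy.
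\]
The right-hand side converges in $L^1$ near the support of $\varphi$. Hence the integrands are uniformly integrable, and \eqref{chain} follows from Vitali's convergence theorem.

In the second case apply \eqref{chain} to $\Phi_k(\xi)=\Phi(\xi)\chi(\xi/k)$, $k\ge1$. We have $|\Phi_k|\le C(1+|\xi|^2)$, $|D\Phi_k|\le C(1+|\xi|)$ and $|D^2\Phi_k|\le C$. By \eqref{young} the integrands are dominated by $C(1+|u|^2+H(z,|u|)+H(z,V))$, and we may let $k\to\infty$.
\end{proof}

The second estimate is a Caccioppoli inequality with a weight.

\begin{lemma}\label{lem:cacc}
Let $q\le p+\alpha$, let $u$ be a weak solution to \eqref{eq} and let $0\le\vartheta\le\vartheta_0:=\frac{\nu}{4(L+1)}$. There is $c=c(\data)$ such that, for concentric cylinders $Q_{2r}\subset Q_{4r}\subset\Om_T$,
\begin{multline*}
\iint_{Q_{2r}}H(z,V)(1+|u|^2)^{\vartheta/2}\,dz\\
\le c\iint_{Q_{4r}}\Big(\frac{|u|^2}{r^2}+H\Big(z,\frac{|u|}r\Big)+H(z,|F|)\Big)(1+|u|^2)^{\vartheta/2}\,dz.
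\end{multline*}
\end{lemma}
\begin{proof}
We may assume that the right-hand side is finite. For $k\ge1$ let
\[
\omega_k(s)=\Big(\frac{1+s^2}{1+s^2/k}\Big)^{\vartheta/2},\qquad\Phi(\xi)=\int_0^{|\xi|}s\,\omega_k(s)\,ds.
\]
The function $\omega_k$ is bounded and $0\le s\omega_k'(s)\le\vartheta\omega_k(s)$. Writing $\omega_k$ for $\omega_k(|\xi|)$, we get $0\le\Phi\le\omega_k|\xi|^2$, $D\Phi=\omega_k\xi$ and $\|D^2\Phi-\omega_k\mathrm{Id}\|\le\vartheta\omega_k$. By \eqref{G} and the choice of $\vartheta_0$,
\[
G\cdot\na(D\Phi(u))\ge\omega_k(|u|)\Big(\frac\nu4H(z,V)-cH(z,|F|)\Big).
\]
Take $\eta\in C_0^\infty(Q_{4r})$ with $0\le\eta\le1$, $\eta=1$ on $Q_{2r}$ and $r|\na\eta|+r^2|\eta_t|\le c$. Lemma~\ref{lem:chain} with $\varphi=\eta^q$ gives
\[
\iint\eta^q\omega_k(|u|)H(z,V)\,dz\le c\iint_{Q_{4r}}\omega_k(|u|)\Big(H(z,|F|)+\frac{|u|^2}{r^2}+\eta^{q-1}h(z,V)\frac{|u|}r\Big)dz.
\]
By Young's inequality, $\eta^{q-1}h(z,V)|u|/r\le\varepsilon\eta^qH(z,V)+c(\varepsilon)H(z,|u|/r)$ for every $\varepsilon>0$. We absorb the first term, whose integral is finite, and let $k\to\infty$ by monotone convergence.
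\end{proof}

The remaining lemmas concern the linear relation $w_t=\dv\Gamma+g$, where $w,g$ take values in $\RR^N$ and $\Gamma$ in $\RR^{Nn}$. The first is the standard parabolic Poincar\'e inequality.

\begin{lemma}\label{lem:poin}
If $w,\Gamma,g$ are smooth and $w_t=\dv\Gamma+g$ in $Q=Q_r(z_0)$, then
\[
\fint_Q|w-(w)_Q|\,dz\le c(n,N)\,r\fint_Q(|\na w|+|\Gamma|+r|g|)\,dz.
\]
\end{lemma}
\begin{proof}
Take $0\le\phi\in C_0^\infty(B_r(x_0))$ with $\int\phi\,dx=1$ and $\phi+r|\na\phi|\le cr^{-n}$, and put $\bar w(t)=\int w\phi\,dx$. The equation gives $|\bar w'|\le c\fint_{B_r(x_0)}(|\Gamma|/r+|g|)\,dx$. So the oscillation of $\bar w$ is at most $cr\fint_Q(|\Gamma|+r|g|)\,dz$. On each slice, $\fint_{B_r(x_0)}|w-\bar w|\,dx\le cr\fint_{B_r(x_0)}|\na w|\,dx$. The claim follows.
\end{proof}

The next lemma is the core of the paper. Its constant does not depend on the function $\mu$.

\begin{lemma}\label{lem:level}
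Let $\La,\rho>0$, and let $\mu=\mu(t)>0$ be measurable with $\mu$ and $1/\mu$ bounded on $\RR$. Let $w,\Gamma,g\in L^1(\RR^{n+1})$ have compact support and satisfy
\[
w_t=\dv\Gamma+g\ \text{ in }\RR^{n+1},\qquad|w|\le\La\rho,\qquad\na w\in L^\infty(\RR^{n+1}).
\]
Then, with $c=c(n,N)$,
\begin{multline}\label{level}
\iint(\Gamma\cdot\na w-\La\mu)_+\,dz\le\iint(-\Gamma\cdot\na w-\La\mu)_+\,dz\\
+c\iint\Big(\mu|\na w|+\La|\Gamma|+\La\rho|g|-\frac{\La\mu}2\Big)_+dz.
\end{multline}
\end{lemma}
\begin{proof}
{\bf Step 1.} Assume that $\La=\rho=1$, $\mu\equiv1$ and that $w,\Gamma,g$ are smooth. Put $e=\Gamma\cdot\na w$ and $f=|\na w|+|\Gamma|+|g|$. Let $\mathcal M$ be the uncentred maximal operator over the cylinders $Q_r(z)$, and let $O=\{\mathcal Mf>1\}$. This set is open and bounded, and $|e|\le1$ outside $O$. We may assume $O\neq\emptyset$. Since $\mathcal Mf\le\frac12+\mathcal M(f-\frac12)_+$, the weak type inequality gives
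\begin{equation}\label{weak}
|O|\le c\iint(f-\tfrac12)_+\,dz.
\end{equation}
We claim that
\begin{equation}\label{claim}
\iint_Oe\,dz\le c|O|.
\end{equation}
Once this is known,
\[
\iint(e-1)_+\,dz\le\iint_Oe\,dz+\iint_O(-e)_+\,dz\le c|O|+\iint(-e-1)_+\,dz,
\]
and \eqref{level} follows from \eqref{weak}.

Take $Q_i$ and $\psi_i$ from Lemma~\ref{lem:whitney} and set $w_i=(w)_{Q_i}$. By (a), the mean of $f$ over $16Q_j$ is at most $1$. We use Lemma~\ref{lem:poin} on $16Q_j$ if $r_j\le1$, and the bound $|w|\le1$ if $r_j>1$. In both cases, by (b),
\begin{equation}\label{osc}
\fint_{Q_j}|w-w_j|\,dz\le cr_j,\qquad|w_i-w_j|\le cr_j\quad\text{if }Q_i\cap Q_j\ne\emptyset.
\end{equation}
Multiplying the equation by $\psi_i(w-w_i)$ and integrating by parts, we obtain
\begin{equation}\label{local}
\iint\psi_ie\,dz=\iint X_i\,dz+\iint\psi_i\,g\cdot(w-w_i)\,dz,
\end{equation}
where
\[
X_i=\tfrac12|w-w_i|^2\partial_t\psi_i-\Gamma\cdot\big((w-w_i)\otimes\na\psi_i\big).
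\]
As $w$ is bounded and Lipschitz, $|w-w_i|\le Cr_i$ on $Q_i$ with $C$ independent of $i$. Hence $\sum_i|X_i|$ is bounded on $O$, and we may sum \eqref{local} under the integral sign.

On $Q_j$ we write $w-w_i=(w-w_j)+(w_j-w_i)$. Since $\sum_i\partial_t\psi_i=0$ and $\sum_i\na\psi_i=0$ in $O$, the terms that do not contain $w_j-w_i$ cancel:
\[
\sum_iX_i=\sum_i\Big[\Big((w-w_j)\cdot(w_j-w_i)+\tfrac12|w_j-w_i|^2\Big)\partial_t\psi_i-\Gamma\cdot\big((w_j-w_i)\otimes\na\psi_i\big)\Big].
\]
By \eqref{osc}, (b) and (c), this is bounded on $Q_j$ by $c(|w-w_j|/r_j+1+|\Gamma|)$, whose integral over $Q_j$ is at most $c|Q_j|$. The last term of \eqref{local} is at most $2\iint_{Q_i}|g|\,dz\le c|Q_i|$. Since $\sum_j|Q_j|\le c|O|$, this proves \eqref{claim}.

{\bf Step 2.} Keep $\La=\rho=1$ and $\mu\equiv1$, but drop smoothness. Mollify $w,\Gamma,g$ in all variables. The equation and the bound $|w|\le1$ are preserved. The mollifications of $\Gamma$ and $g$ converge in $L^1$, and those of $\na w$ converge boundedly almost everywhere. So $e$ and $f$ converge in $L^1$, and \eqref{level} passes to the limit.

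{\bf Step 3.} In the general case we use the bi-Lipschitz change of variables
\[
y=\frac x\rho,\qquad\tau=\frac1{\La\rho^2}\int_0^t\mu(s)\,ds,
\]
and set $\tilde w=w/(\La\rho)$, $\tilde\Gamma=\Gamma/\mu$, $\tilde g=\rho g/\mu$. Lipschitz test functions are admissible in the equation, so $\tilde w_\tau=\dv_y\tilde\Gamma+\tilde g$. Moreover $|\tilde w|\le1$ and $\na_y\tilde w=\na w/\La$, and $dy\,d\tau$ is a constant multiple of $\La\mu(t)\,dx\,dt$. Step~2 for $\tilde w,\tilde\Gamma,\tilde g$ is exactly \eqref{level}.
\end{proof}

\begin{lemma}\label{lem:level2}
Let $\gamma\in[0,1)$ and $(1-\gamma)(q-p)\le\alpha$. Lemma~\ref{lem:level} remains true if the assumption $\na w\in L^\infty$ is replaced by the following one. The supports of $w,\Gamma,g$ lie in $\Om_T$, $w$ satisfies \eqref{hol} with some constant, and $|\na w|\le U$ and $|\Gamma|\le Ch(z,U)$ for some $U$ with $H(z,U)\in L^1(\Om_T)$.
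\end{lemma}
\begin{proof}
We have $|\na w_\delta(x,t)|\le C\min\{\delta^{\gamma-1},\fint_{B_\delta(x)}U(y,t)\,dy\}$. In particular Lemma~\ref{lem:level} applies to $w_\delta,\Gamma_\delta,g_\delta$. Since $\na w_\delta$, $\Gamma_\delta$ and $g_\delta$ converge in $L^1$, it suffices to show that $\Gamma_\delta\cdot\na w_\delta$ is uniformly integrable. For small $\delta$, by \eqref{young} and Lemma~\ref{lem:jensen},
\begin{align*}
|\Gamma_\delta(x,t)||\na w_\delta(x,t)|
&\le C\fint_{B_\delta(x)}\big(H(y,t,U(y,t))+H(y,t,|\na w_\delta(x,t)|)\big)\,dy\\
&\le C\fint_{B_\delta(x)}H(y,t,U(y,t))\,dy.
\end{align*}
The last expression converges in $L^1$ near the support of $w$.
\end{proof}

\section{Reverse H\"older inequality}\label{sec:rev}

Let $u$ be a weak solution to \eqref{eq}. We treat two cases, each with its own exponent $\sigma$ and sets $E_\la$.
\begin{itemize}
\item[(U)] \emph{The unbounded case.} Here $q<p+\alpha$, and we put
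\[
M=1,\qquad\sigma=\max\Big\{\frac{q-p}\alpha,\frac12\Big\}<1,\qquad E_\la=\{|u|>\la^{1-\sigma}\}.
\]
\item[(H)] \emph{The bounded or H\"older case.} Here \eqref{hol} holds with $M>0$ and $\gamma\in[0,1)$, and $(1-\gamma)(q-p)\le\alpha$. We put $\sigma=1/(1-\gamma)$ and $E_\la=\emptyset$.
\end{itemize}
In this section and the next, constants depend on $\data$, and in case (H) also on $\gamma$ and $M$.

Fix $\la\ge1$ and set
\begin{equation}\label{rho}
\rho=(M/\la)^\sigma.
\end{equation}
Let $Q=Q^\la_\rho(z_0)$ satisfy $2Q\subset\Om_T$, and write $B=B_{2\rho}(x_0)$. In both cases $q-p\le\sigma\alpha$, so $\rho^\alpha\la^{q-p}\le M^{\sigma\alpha}$. Hence \eqref{space} gives
\begin{equation}\label{comp}
c^{-1}\bar h(t)\le h(x,t,\la)\le c\,\bar h(t)\quad\text{in }2Q,\qquad\text{where }\bar h(t)=\fint_Bh(y,t,\la)\,dy.
\end{equation}
With $\theta=\min\{1,p-1\}$ we define
\begin{equation}\label{R}
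R_\la=\Big(\frac\la V\Big)^\theta H(z,V)\one_{\{V>\la\}}+H(z,|F|)\one_{\{|F|>\la\}}+H(z,V)\one_{E_\la},
\end{equation}
and $\bar R_\la(t)=\fint_BR_\la(y,t)\,dy$. Where $V>\la$ we have $\la h(z,V)=(\la/V)H(z,V)$ and $H(z,\la)\le h(z,\la)V\le(\la/V)^{p-1}H(z,V)$. Therefore, in $2Q$,
\begin{equation}\label{point}
\la h(z,V)+\bar hV+H(z,|F|)\le c(\la\bar h+R_\la),\qquad\la\bar h\,\one_{\{V>\la\}}\le cR_\la.
\end{equation}

We first replace $u$ by a function of size $\la\rho$.

\begin{lemma}\label{lem:v}
In both cases there are $v,G_v,b\in L^1(2Q)$ with $v_t=\dv G_v+b$ in $2Q$ such that
\begin{gather}
|v|\le4\la\rho,\qquad|\na v|\le cV,\qquad|G_v|\le c\,h(z,V),\label{v1}\\
\na v=\na u\quad\text{and}\quad G_v=G\quad\text{in }2Q\setminus E_\la,\label{v2}\\
\la\rho|b|\le c(\la\bar h+R_\la+\bar R_\la).\label{v3}
\end{gather}
In case {\rm(H)} we also have $|v(x,t)-v(y,t)|\le M|x-y|^\gamma$.
\end{lemma}
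\begin{proof}
\emph{Case} (U). Let $k=\la\rho=\la^{1-\sigma}$, $T_k(\xi)=\xi\chi(\xi/k)$ and $v=T_k(u)$. Then $|T_k|\le2k$, $|DT_k|\le c$ and $|D^2T_k|\le c/k$. For $|\xi|\le k$ we have $DT_k(\xi)=\mathrm{Id}$ and $D^2T_k(\xi)=0$. Lemma~\ref{lem:chain}, applied to each component $T_k^j$, gives the equation with
\[
G_v=DT_k(u)G,\qquad b^j=-G\cdot\na\big(DT_k^j(u)\big).
\]
Now \eqref{v1} and \eqref{v2} are clear, and $\la\rho|b|\le c|G||\na u|\one_{E_\la}\le cR_\la$.

\emph{Case} (H). Take $0\le\phi\in C_0^\infty(B)$ with $\int\phi\,dx=1$ and $|\na\phi|\le c\rho^{-n-1}$. Put $\bar u(t)=\int u\phi\,dx$, $v=u-\bar u$, $G_v=G$ and $b=-\bar u'=\int G\na\phi\,dx$. By \eqref{hol} and \eqref{rho}, $|v|\le M(4\rho)^\gamma\le4\la\rho$. By \eqref{G} and \eqref{point},
\[
\la\rho|b|\le c\fint_B\la h(y,t,V)\,dy\le c(\la\bar h+\bar R_\la).\qedhere
\]
\end{proof}

We can now prove the reverse H\"older inequality in its level set form.

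\begin{proposition}\label{prop:rev}
Assume {\rm(U)} or {\rm(H)}. Let $\la\ge1$, let $\rho$ be given by \eqref{rho}, and let $Q=Q^\la_\rho(z_0)$ satisfy $2Q\subset\Om_T$. Then
\[
\iint_{Q\cap\{V>\la\}}H(z,V)\,dz\le c\iint_{2Q}R_\la\,dz.
\]
\end{proposition}
\begin{proof}
Take $\eta\in C_0^\infty(2Q)$ with $0\le\eta\le1$, $\eta=1$ on $Q$, $|\na\eta|\le c/\rho$ and $|\eta_t|\le c\la^{p-2}/\rho^2$. Define
\[
w=\eta v,\qquad\Gamma=\eta G_v,\qquad g=\eta b-G_v\na\eta+\eta_tv,
\]
extended by zero. Then $w_t=\dv\Gamma+g$ in $\RR^{n+1}$. For a constant $A\ge4$, to be fixed below, let $\La=A\la$ and $\mu=A\bar h$, with $\mu=1$ outside the time interval of $2Q$. By \eqref{v1} the assumptions of Lemma~\ref{lem:level2} hold with $U=c(V+\la)$. In case (U) we use that lemma with $\gamma=0$. So \eqref{level} is available, and its integrands vanish outside $2Q$.

Let $e=\Gamma\cdot\na w=\eta^2G_v\cdot\na v+\eta G_v\cdot(v\otimes\na\eta)$. From \eqref{G}, \eqref{v1}, \eqref{v2} and \eqref{point} we obtain, in $2Q$,
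\begin{equation}\label{e}
\begin{split}
e&\ge\frac\nu2\eta^2H(z,V)-c\big(H(z,|F|)+H(z,V)\one_{E_\la}+\la h(z,V)\big)\\
&\ge\frac\nu2\eta^2H(z,V)-c_1(\la\bar h+R_\la).
\end{split}
\end{equation}
Using also \eqref{v3} and $\la^p\le\la\bar h$, we get
\begin{align*}
\mu|\na w|+\La|\Gamma|+\La\rho|g|&\le cA\big(\bar h(V+\la)+\la h(z,V)+\la\rho|b|+\la^p\big)\\
&\le c_2A(\la\bar h+R_\la+\bar R_\la).
\end{align*}
The constants $c_1,c_2$ do not depend on $A$, whereas $\La\mu=A^2\la\bar h$. We choose $A=\max\{4,c_1,2c_2\}$. Then the two integrands on the right-hand side of \eqref{level} are bounded by $c_1R_\la$ and $c_2A(R_\la+\bar R_\la)$, respectively. Since $\bar R_\la$ and $R_\la$ have the same integral over $2Q$,
\[
\iint_{2Q}(e-\La\mu)_+\,dz\le c\iint_{2Q}R_\la\,dz.
\]
Finally, on $Q\cap\{V>\la\}$, \eqref{e} and the second inequality in \eqref{point} give
\[
\frac\nu2H(z,V)\le(e-\La\mu)_++(A^2+c_1)\la\bar h+c_1R_\la\le(e-\La\mu)_++cR_\la.\qedhere
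\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Covering and integration over the levels}
We assume (U) or (H) and make one of the following choices of a function $W$.
\begin{itemize}
\item[(W1)] $W(z,s)=s^p$.
\item[(W2)] $W(z,s)=H(z,s)$. This choice is allowed only in case (H) with $\gamma=0$ and under \eqref{time}. The constants then depend on $\beta$ as well.
\end{itemize}
For $\la\ge1$ and $\rho$ as in \eqref{rho} we have
\begin{equation}\label{Wcomp}
W(z,\la)\le cW(z',\la)\quad\text{for all }z,z'\text{ in any cylinder }Q^\la_{2\rho}\subset\Om_T.
\end{equation}
This is trivial for (W1). For (W2) we have $\rho=M/\la$ and $\la^{2-p}\rho^2=M^2\la^{-p}$. So \eqref{space} and \eqref{time} give $a(z)\le c(a(z')+\la^{-\alpha}+\la^{-p\beta})\le c(a(z')+\la^{p-q})$, and \eqref{Wcomp} follows.

Note that $p-2+2\sigma>0$. For $r>0$ we put
\[
\iota=\max\Big\{\frac1\sigma,\frac2{p-2+2\sigma}\Big\},\qquad\la_0=\max\Big\{1,\Big(\frac{M^\sigma}r\Big)^{\iota}\Big\}.
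\]
We also let $\Upsilon=|u|^{p/(1-\sigma)}$ in case (U) and $\Upsilon=0$ in case (H).

\begin{proposition}\label{prop:geh}
There are $\ep_1\in(0,1)$ and $c$ such that, for $\ep\in(0,\ep_1)$ and $Q_{2r}(z_0)\subset\Om_T$,
\begin{multline*}
\iint_{Q_r(z_0)}H(z,V)W(z,V)^\ep\,dz\\
\le c\iint_{Q_{2r}(z_0)}\Big(H(z,V)\big(W(z,\la_0)^\ep+\Upsilon^\ep\big)+H(z,|F|)W(z,|F|)^\ep\Big)dz.
\end{multline*}
\end{proposition}
\begin{proof}
We omit the centre $z_0$ and assume that the right-hand side is finite. Write $\omega=W^\ep$, so that
\begin{equation}\label{omega}
p\ep\,\omega(z,s)\le s\,\partial_s\omega(z,s)\le q\ep\,\omega(z,s).
\end{equation}
Let $r\le r_1<r_2\le2r$ and
\[
\la\ge\la_1:=\Big(\frac{2r}{r_2-r_1}\Big)^\iota\la_0.
\]
Then $\la\ge1$ and $\la^{1/\iota}\ge2M^\sigma/(r_2-r_1)$. By \eqref{rho} and the choice of $\iota$, this gives $2\rho\le r_2-r_1$ and $4\la^{2-p}\rho^2\le(r_2-r_1)^2$.

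Choose a maximal family of points $z_i\in Q_{r_1}$ such that the cylinders $Q^\la_{\rho/2}(z_i)$ are disjoint. The cylinders $Q^\la_\rho(z_i)$ cover $Q_{r_1}$. The cylinders $Q^\la_{2\rho}(z_i)$ lie in $Q_{r_2}$, and their overlap is bounded by $c(n)$. We apply Proposition~\ref{prop:rev} at $z_i$, multiply by $\omega(z_i,\la)$, use \eqref{Wcomp} and sum over $i$. This yields
\begin{equation}\label{global}
\iint_{Q_{r_1}\cap\{V>\la\}}H(z,V)\,\omega(z,\la)\,dz\le c\iint_{Q_{r_2}}R_\la\,\omega(z,\la)\,dz.
\end{equation}

Fix $k>0$ and let $V_k=\min\{V,k\}$. We integrate \eqref{global} over $\la_1<\la<k$ with respect to $d\la/\la$. All integrals over this range are understood to be zero if $k\le\la_1$. By \eqref{omega},
\[
\omega(z,V_k)\le\omega(z,\la_1)+q\ep\int_{\la_1}^k\one_{\{V>\la\}}\,\omega(z,\la)\frac{d\la}\la.
\]
By \eqref{R}, \eqref{omega} and the monotonicity of $\omega$,
\[
\int_{\la_1}^kR_\la\,\omega(z,\la)\frac{d\la}\la\le\frac1\theta H(z,V)\omega(z,V_k)+\frac1{p\ep}\big(H(z,|F|)\omega(z,|F|)+H(z,V)\Upsilon^\ep\big).
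\]
For the last term we used that $z\in E_\la$ means $\la^p<\Upsilon(z)$.

The function $I(s)=\iint_{Q_s}H(z,V)\omega(z,V_k)\,dz$ is bounded on $[r,2r]$. By Fubini's theorem and $\omega(z,\la_1)\le(\la_1/\la_0)^q\omega(z,\la_0)$, we arrive at
\begin{align*}
I(r_1)\le{}&c_3\ep\,I(r_2)+\Big(\frac{2r}{r_2-r_1}\Big)^{\iota q}\iint_{Q_{2r}}H(z,V)\omega(z,\la_0)\,dz\\
&+c\iint_{Q_{2r}}\big(H(z,|F|)\omega(z,|F|)+H(z,V)\Upsilon^\ep\big)\,dz,
\end{align*}
where $c_3\ge1$ and $c$ do not depend on $\ep$ or $k$. We take $\ep_1=1/(2c_3)$, apply Lemma~\ref{lem:iter} and let $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}
We are in case (U), and $\la_0=r^{-\iota}$. Let
\[
\ep_0=\min\Big\{\frac{p\ep_1}q,\frac{(1-\sigma)\vartheta_0}q\Big\},\qquad\kappa=\max\Big\{\iota q,\frac q{1-\sigma}\Big\},\qquad\vartheta=\frac{q\ep}{1-\sigma}.
\]
Denote by $Y$ the expression in brackets on the right-hand side of the theorem. Proposition~\ref{prop:geh}, with (W1) and with $q\ep/p$ in place of $\ep$, gives
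\[
\iint_{Q_r}H(z,V)V^{q\ep}\,dz\le\frac{c}{r^{\iota q\ep}}\iint_{Q_{2r}}H(z,V)(1+|u|^2)^{\vartheta/2}\,dz+c\iint_{Q_{2r}}Y^{1+q\ep/p}\,dz.
\]
Since $1+|u|^2\le Y$, Lemma~\ref{lem:cacc} bounds the first integral on the right by $c\iint_{Q_{4r}}Y^{1+\vartheta/2}\,dz$. The theorem follows, because $Y\ge1$ and
\[
H(z,|\na u|)^{1+\ep}\le c(\|a\|_\infty)\big(1+H(z,V)V^{q\ep}\big).
\]

For the corollary, recall the parabolic Sobolev embedding \cite[Chapter~I]{DiB}: if $u\in L^\infty(0,T;L^2(\Om))$ and $\na u\in L^s(\Om_T)$, then $u\in L^{s(n+2)/n}_\loc(\Om_T)$. We take $s=p$ under the first assumption and $s=q$ under the second. In both cases $s(n+2)/n>\max\{2,q\}$, so the right-hand side in Theorem~\ref{thm:main} is finite for small $\ep$. \qed

\subsection{Proof of Theorems~\ref{thm:bdd} and~\ref{thm:hol}}
In Theorem~\ref{thm:bdd} we may assume $u\not\equiv0$. Then (H) holds with $\gamma=0$ and $M=2\|u\|_\infty$. So $\sigma=1$, $\iota=\max\{1,2/p\}$ and $\la_0\le4\la_*$. Since $\|u\|_\infty^2/r^2\le\la_*^p$, Lemma~\ref{lem:cacc} with $\vartheta=0$ gives
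\[
\fint_{Q_{2r}}H(z,V)\,dz\le c\La_*+c\fint_{Q_{4r}}H(z,|F|)\,dz.
\]
We insert this into Proposition~\ref{prop:geh}. With (W1) we obtain \eqref{bdd1}, using
\[
\la_*^{p\ep}H(z,|F|)\le\la_*^{p\ep}\La_*+H(z,|F|)|F|^{p\ep}.
\]
With (W2) we obtain \eqref{bdd2}, using $H(z,\la_0)\le c\La_*$ and
\[
\La_*^\ep H(z,|F|)\le\La_*^{1+\ep}+H(z,|F|)^{1+\ep}.
\]

Theorem~\ref{thm:hol} is Proposition~\ref{prop:geh} in case (H) with (W1). Indeed, $\sigma\ge1$ implies $p\iota\le\max\{p,2\}$, so $\la_0^p\le cr^{-\max\{p,2\}}$ for $r<1$. \qed

\section{Sharpness}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. All functions are independent of $t$, and balls without an indicated centre are centred at the origin. We write $\mA_a(\xi)=|\xi|^{p-2}\xi+a|\xi|^{q-2}\xi$. This map is a bijection of $\RR^n$. If $\mA_a(F)=\Xi$, then
\begin{equation}\label{dual}
H(x,|F|)=|\Xi||F|\le\min\big\{|\Xi|^{p'},\,a^{-\frac1{q-1}}|\Xi|^{q'}\big\}.
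\end{equation}
It therefore suffices to construct $a$, $u$ and $\Xi$ with $\dv(\mA_a(\na u)-\Xi)=0$.

\subsection{The building block}

\begin{lemma}\label{lem:block}
Let $1<p<n$ and $q>p$. There are a Lipschitz function $b\ge0$ supported in $\overline B_4$ and constants $c,\ell,S_0$ with the following property, where $a_0=b^{q-p}$. For every $S\ge S_0$ there exist $U_S\in W^{1,p}(\RR^n)$ and $\Xi_S\in L^\infty(\RR^n,\RR^n)$, supported in $\overline B_7$, such that $\dv(\mA_{a_0}(\na U_S)-\Xi_S)=0$ in $\RR^n$ and
\begin{gather}
\|U_S\|_\infty+\|\Xi_S\|_\infty+\int(|\na U_S|^p+a_0|\na U_S|^q)\,dx\le S^\ell,\label{poly}\\
\|\na U_S\|_{L^s}\ge c^{-1}2^{(1-p/s)S/c}\quad\text{for all }s>p.\label{exp}
\end{gather}
\end{lemma}
\begin{proof}
{\bf Step 1: the geometry.} Let $\mathcal C\subset B_1\cap\{x_n=0\}$ be a product of $n-1$ copies of a self-similar Cantor set of dimension $\frac{n-p}{n-1}\in(0,1)$. Let $\mathfrak m$ be its natural probability measure and $d=\dist(\cdot,\mathcal C)$. Then (see \cite{BDS1,BDS2})
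\begin{equation}\label{cantor}
\mathfrak m(B_r(x))\le cr^{n-p},\qquad|\{d<r\}|\le cr^p\qquad\text{for }0<r\le6.
\end{equation}
Define
\[
b=\big(\min\{\max\{2|x_n|-d,\ |x|-2\},\ 4-|x|\}\big)_+.
\]
Then $b\le d$. The open set $P=\{b>0\}$ is the union of $B_4\cap\{2|x_n|>d\}$ and the annulus $\{2<|x|<4\}$. It is connected, because the inequality $2|x_n|>d$ persists when $x$ moves vertically away from $\{x_n=0\}$.

Take $\eta\in C_0^\infty(B_5)$ with $\eta=1$ on $B_4$, and let $\psi=\eta\max\{-1,\min\{1,2x_n/d\}\}$. Then $|\na\psi|\le c/d$. On $P\cap B_2$ we have $\psi=\operatorname{sgn}x_n$ and $\na\psi=0$. Since $d\ge1$ outside $B_2$, the gradient $\na\psi$ is bounded on $P$. So $\Xi_0=a_0|\na\psi|^{q-2}\na\psi$ is bounded and supported in $\overline B_4$.

{\bf Step 2: a minimizer.} Put
\[
D(\xi,\xi_0)=\tfrac1q|\xi|^q-\tfrac1q|\xi_0|^q-|\xi_0|^{q-2}\xi_0\cdot(\xi-\xi_0)\ge0.
\]
By the direct method there is a minimizer $v\in W^{1,p}_0(B_7)$ of
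\[
J(v)=\frac{S^{-q}}p\int_{B_7}|\na v|^p\,dx+\int_Pa_0D(\na v,\na\psi)\,dx.
\]
It satisfies
\begin{equation}\label{EL}
\int_{B_7}\big(S^{-q}|\na v|^{p-2}\na v+a_0|\na v|^{q-2}\na v-\Xi_0\big)\cdot\na\varphi\,dx=0
\end{equation}
for all $\varphi\in W_0^{1,p}(B_7)$ with $a_0|\na\varphi|^q\in L^1$.

We compare $v$ with the Lipschitz function $\psi_S=\psi\min\{1,(1+S^{-1}\log_2d)_+\}$. It vanishes where $d\le2^{-S}$ and equals $\psi$ where $d\ge1$. Moreover $|\na\psi_S|\le c/d$ everywhere, and $|\na\psi_S|\le c/(Sd)$ on $P\cap\{d<1\}\subset P\cap B_2$. By \eqref{cantor}, the integral of $d^{-p}$ over $B_5\cap\{d>2^{-S}\}$ is at most $cS$. As $a_0\le d^{q-p}$, we obtain $J(v)\le J(\psi_S)\le cS^{1-q}$. In particular,
\begin{equation}\label{en}
\int_{B_7}|\na v|^p\,dx\le cS,\qquad\int_{B_7}a_0|\na v|^q\,dx\le c,\qquad\int_{B_2}a_0|\na v|^q\,dx\le cS^{1-q}.
\end{equation}
By strict convexity we also get $\na v\to\na\psi$ in $L^1_\loc(P)$ as $S\to\infty$.

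Testing \eqref{EL} with $(v-k)_+$, $k\ge0$, gives $S^{-q}\int_{\{v>k\}}|\na v|^p\,dx\le c\int_{\{v>k\}}|\na v|\,dx$. By the H\"older and Sobolev inequalities,
\[
\int(v-k)_+\,dx\le cS^{\frac q{p-1}}|\{v>k\}|^{1+\frac1n}.
\]
The left-hand side is a function of $k$ with derivative $-|\{v>k\}|$. Integrating this differential inequality, and arguing in the same way for $-v$, we find $\|v\|_\infty\le cS^{q/(p-1)}$.

{\bf Step 3: the jump persists.} For $y\in\mathcal C$ and $0<r\le\frac12$ let $B^\pm(y,r)=B_{r/4}(y\pm re_n)$. This ball lies in $B_2\cap B_{2r}(y)$, and on it $b\ge r/4$ and $\psi=\pm1$. Define
\[
j(r)=\int_{\mathcal C}\big((v)_{B^+(y,r)}-(v)_{B^-(y,r)}\big)\,d\mathfrak m(y).
\]
The balls $B^\pm(y,\frac12)$ lie in a fixed compact subset of the connected set $P$. By Step~2 and the Poincar\'e inequality, $j(\frac12)\to2$ as $S\to\infty$.

The convex hull of $B^\pm(y,r)\cup B^\pm(y,r/2)$ is the union of the balls $B^\pm(y,s)$ with $r/2\le s\le r$. It lies in $B_{2r}(y)$ and in
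\[
T_r=B_2\cap\{r/8\le b\le d<2r\}.
\]
The Poincar\'e inequality on these hulls, Fubini's theorem, \eqref{cantor} and H\"older's inequality give
\[
|j(r)-j(r/2)|\le cr^{1-p}\int_{T_r}|\na v|\,dx\le c\Big(\int_{T_r}a_0|\na v|^q\,dx\Big)^{1/q}.
\]
The sets $T_{2^{-i}}$ have bounded overlap. Hence, by \eqref{en},
\[
|j(\tfrac12)-j(2^{-k})|\le ck^{1-\frac1q}\Big(\int_{B_2}a_0|\na v|^q\,dx\Big)^{1/q}\le c\Big(\frac kS\Big)^{1-\frac1q}.
\]
We conclude that $j(2^{-k})\ge1$ for $k=\lceil S/c_0\rceil$, provided $c_0$ is a large constant and $S$ is large. On the other hand, the Poincar\'e inequality on $B_{2r}(y)$ and \eqref{cantor} give
\[
|j(r)|\le cr^{1-p}\int_{\{d<2r\}}|\na v|\,dx\le cr^{1-p/s}\|\na v\|_{L^s(B_2)}.
\]
Taking $r=2^{-k}$, we obtain $\|\na v\|_{L^s(B_2)}\ge c^{-1}2^{(1-p/s)S/c_0}$.

{\bf Step 4: cutting off.} Let $K=S^{q/(q-p)}$. By \eqref{EL}, the field $G_0=\mA_{a_0}(K\na v)-K^{q-1}\Xi_0$ is divergence free in $B_7$. In $B_7\setminus\overline B_4$ the function $v$ is $p$-harmonic. The interior gradient bound \cite{DiB83} gives $|\na v|\le c\|v\|_\infty$ in $B_6\setminus B_5$.

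Take $\zeta\in C_0^\infty(B_6)$ with $\zeta=1$ on $B_5$. The function $f=G_0\cdot\na\zeta$ is bounded by a power of $S$ and has zero integral. Bogovski\u\i's theorem \cite[Theorem~III.3.1]{Galdi} provides $Z\in W^{1,2n}_0(B_7,\RR^n)$ with $\dv Z=f$ and $\|Z\|_\infty\le c\|\na Z\|_{L^{2n}}\le c\|f\|_\infty$. We set
\[
U_S=K\zeta v,\qquad\Xi_S=\mA_{a_0}(\na U_S)-\zeta G_0+Z.
\]
Then $\mA_{a_0}(\na U_S)-\Xi_S=\zeta G_0-Z$ is divergence free in $\RR^n$. In $B_5$ we have $\Xi_S=K^{q-1}\Xi_0+Z$, and outside $B_5$ each term of $\Xi_S$ is bounded by a power of $S$. Thus \eqref{poly} follows from Step~2 and \eqref{exp} from Step~3.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
\emph{Cases} (i) \emph{and} (ii). For large $j$ let $r_j=2^{-j}$, $x_j=30r_je_1$ and $S_j=j^2$. The balls $B^j=B_{7r_j}(x_j)$ are disjoint and lie in $B_{1/2}$. Let $\theta_j=1$ in case (i) and $\theta_j=S_j^{-\ell}$ in case (ii). On $B^j$, with $y=(x-x_j)/r_j$, we define
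\[
u=\theta_jU_{S_j}(y),\qquad a=\Big(\frac{r_jb(y)}{\theta_j}\Big)^{q-p},\qquad\Xi=\Big(\frac{\theta_j}{r_j}\Big)^{p-1}\Xi_{S_j}(y),
\]
and we set all three equal to zero elsewhere.

The Lipschitz constant of $a^{1/\alpha}$ on $B^j$ is at most $cr_j^{-1}(r_j/\theta_j)^{(q-p)/\alpha}$, which is bounded in $j$ in both cases. By \eqref{poly} and \eqref{dual}, for $1<s_0<n/p$,
\[
\int H(x,|\na u|)\,dx\le\sum_jr_j^{n-p}j^{2\ell}<\infty,\qquad\int H(x,|F|)^{s_0}\,dx\le c\sum_jr_j^{n-ps_0}j^{2\ell p's_0}<\infty.
\]
The field $\mA_a(\na u)-\Xi$ is an $L^1$-convergent sum of divergence free fields, so $u$ is a weak solution. On $B^j$ we have $|u|\le\theta_jj^{2\ell}$. Hence $u$ belongs to every $L^s$, $s<\infty$, in case (i), and is bounded in case (ii). Finally, \eqref{exp} gives for every $s>p$
\[
\|\na u\|_{L^s(B^j)}\ge c^{-1}\theta_jr_j^{n/s}\,2^{(1-p/s)j^2/c}\to\infty\quad\text{as }j\to\infty.
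\]

\emph{Case} (iii). Let $m=n-1$, $x=(x',x_n)$ and $r=|x'|$. The assumption implies $m>p$. Fix $0<\vartheta<1-p/m$. For large $j$ let
\[
\rho=2^{-j},\qquad R=\rho^\vartheta,\qquad\la=\rho^{-m/p}/j.
\]
Let $\zeta(r)$ be the continuous function that equals $1$ on $[\rho/2,R]$, vanishes outside $[\rho/4,2R]$ and is linear in between. Put
\[
a=(\rho-r)_+^\alpha,\qquad G_0=-\la^{p-1}\rho^{m-1}\zeta(r)\frac{(x',0)}{r^m},\qquad\Xi=x_n(\dv G_0)e_n.
\]
Let $u=u(r)$ be the Lipschitz function that vanishes for $r\ge2R$ and satisfies $\mA_a(\na u)=G_0$. Since $\dv G_0$ does not depend on $x_n$, we have $\dv(\mA_a(\na u)-\Xi)=0$.

By \eqref{dual} and $m>p$,
\[
\int_{\RR^m}H(x,|\na u|)\,dx'\le\int_{\RR^m}|G_0|^{p'}\,dx'\le c\la^p\rho^m=cj^{-p}.
\]
By the Poincar\'e inequality the same bound holds for $\int|u|^p\,dx'$. For $\rho<r<2\rho$ we have $a=0$ and $|\na u|\ge\la/c$. So for $s>p$,
\[
\int_{\RR^m}|\na u|^s\,dx'\ge c^{-1}\la^s\rho^m\to\infty\quad\text{as }j\to\infty.
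\]
Let $|x_n|<1$. On $\{\rho/4<r<\rho/2\}$ we have $|\Xi|\le c\la^{p-1}/\rho$ and $a\ge(\rho/2)^\alpha$. On $\{R<r<2R\}$ we have $|\Xi|\le c\la^{p-1}\rho^{m-1}R^{-m}$. Elsewhere $\Xi=0$. By \eqref{dual},
\[
\int_{\RR^m}H(x,|F|)\,dx'\le c\rho^{\frac{m(q-p)-p(q+\alpha)}{p(q-1)}}+c\rho^{\frac{m-p-m\vartheta}{p-1}}.
\]
Both exponents are positive, and $H(x,|F|)$ is bounded by a fixed power of $1/\rho$. Hence there are $s_0>1$ and $\delta>0$, independent of $j$, with $\int_{\RR^m}H(x,|F|)^{s_0}\,dx'\le c\rho^\delta$.

The radii $2R$ are summable in $j$. So we can translate these blocks in $x'$ in such a way that their supports are disjoint and accumulate at the $x_n$-axis. Their sum, restricted to $B_1$, has all the required properties. In particular $u\in L^2$, because $p\ge2$. \qed

\end{document}
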